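\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Kb}{\overline K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ab}{\overline\alpha}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{exam}{Example}
\def\qed{~\vrule height8pt width 5pt depth -1pt\medskip}

\begin{document}
\begin{center}
{\bf\large A Skolem-Mahler-Lech theorem with moving targets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Bell, a Zariski dense orbit of an automorphism of an affine
variety in characteristic $0$ visits a fixed hypersurface only finitely often.
We let the hypersurface move with the orbit. Suppose that the dynamical degrees
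satisfy $\lambda_1^2>\lambda_2$, that no fibration is invariant, and that the
arithmetic degree of the orbit exceeds $\lambda_2/\lambda_1$. We prove that a
hypersurface of bounded degree through a late point of the orbit has height at
least a constant multiple of the height of that point. This is best possible.
The proof works for generic orbits of rational maps over any global field. It
gives new cases of the dynamical Mordell-Lang conjecture for non-invertible
maps, and a Mordell-Lang theorem for all Cartesian powers of an orbit. For maps
with no periodic covering family, we obtain the same bound outside a set of
times of small density, whatever the degrees.
\end{abstract}
key words: Skolem-Mahler-Lech theorem, dynamical Mordell-Lang conjecture,
heights, dynamical degrees\\
Primary classification: 37P55\\
Secondary classification: 11G50, 14R10, 14E05

\section{Introduction}
The zeros of a linear recurrence in characteristic $0$ form an eventually
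periodic set. Bell \cite{Bell} extended this classical result of Skolem, Mahler
and Lech from linear maps to polynomial automorphisms.

\begin{thm}\label{bell} (Bell)
Let $\sigma$ be an automorphism of an affine variety $Y$ in characteristic $0$.
For $x\in Y$ and $Z\subseteq Y$ closed, the integers $n$ with $\sigma^n(x)\in Z$
make up finitely many two-sided arithmetic progressions together with a finite
set.
\end{thm}

An orbit is \emph{generic} if it meets each proper closed subset at only
finitely many times. By Theorem \ref{bell}, a dense orbit of $\sigma$ is
generic. Bell asked whether his theorem has an analogue for all endomorphisms,
and this question became the dynamical Mordell-Lang conjecture \cite{GT}. It is
known for \'etale maps \cite{BGT} and for endomorphisms of $\mathbb A^2$
\cite{XieA2}.

The $p$-adic proof of Theorem \ref{bell} treats one $Z$ at a time, and it does
not relate the time of a visit to the equations of $Z$. This becomes an obstacle
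as soon as $\sigma$ is coupled with a second map $\tau$. A return of
$\sigma\times\tau$ to a subvariety is a visit of $\sigma^n(x)$ to a target which
depends on $\tau^n(y)$. For linear recurrences, moving targets of small height
are handled by the subspace theorem. We prove a non-linear result of this kind.

Let $K$ be a global field of any characteristic, and let $h$ be the absolute
logarithmic height on projective space over $\Kb$. The height $h(P)$ of a form is
that of its vector of coefficients. Let $X\subseteq\PP^N$ be an irreducible
projective variety of dimension $d\ge2$ over $\Kb$, with hyperplane class $H$,
and let $f$ be a dominant rational self-map of $X$. Its degrees and
\emph{dynamical degrees} are
$$\deg_i(f^m)=\big((f^m)^*H\big)^i\cdot H^{d-i},\qquad
\lambda_i=\lim_{m\to\infty}\deg_i(f^m)^{1/m},$$
the intersection being taken on the graph of $f^m$. One always has
$1\le\lambda_2\le\lambda_1^2$ \cite{Dang}. Let $x\in X(\Kb)$ be a point whose
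orbit $x_n=f^n(x)$ stays in the domain of $f$, and put
$$h_n=\max\{1,h(x_n)\},\qquad \ab_f(x)=\limsup_{n\to\infty} h_n^{1/n}.$$

For a rational function $u$, write $\deg u$ for the $H$-degree of its divisor of
poles on the normalisation of $X$.

\begin{defn}
The function $u$ is \emph{slow} if $\limsup_m\deg(u\circ f^m)^{1/m}<\lambda_1$.
\end{defn}

Suppose that $\lambda_1>1$. We check in \S2 that the slow functions define an
$f$-invariant fibration $\pi:X\dashrightarrow S$ with $\dim S<d$. In particular,
$S$ is a point if $f$ is \emph{primitive}, meaning that it preserves no fibration
over a base of dimension strictly between $0$ and $d$. Our main result is the
following.

\begin{thm}\label{main}
Assume that $\lambda_1^2>\lambda_2$, that the orbit of $x$ is generic, and that
$\ab_f(x)>\lambda_2/\lambda_1$. For every $D\ge1$ there are $c>0$ and $n_0$ with
the following property. If $n\ge n_0$ and $P$ is a nonzero form over $\Kb$ with
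$$\deg P\le D,\qquad h(P)\le c\,h_n,\qquad P(x_n)=0,$$
then $P$ vanishes on the fibre of $\pi$ through $x_n$. In particular, if $f$ is
primitive then $P$ vanishes on $X$.
\end{thm}

There is no restriction on the field of definition of $P$. The order of
magnitude is optimal, since $x_n$ lies on a hyperplane section of height
$O(h_n)$. The conclusion can fail when $\lambda_1^2=\lambda_2$ (Example
\ref{ex2}). When $\lambda_1>\lambda_2$, the condition on $\ab_f(x)$ is automatic
and $S$ is a point.

Together with Theorem \ref{bell}, this bounds the time of the last visit in terms
of the height of the target.

\begin{cor}\label{time}
Let $\sigma$ be a primitive automorphism of an irreducible variety
$Y\subseteq\mathbb A^N$ over $\Qb$, with $\dim Y\ge2$ and
$\lambda_1^2>\lambda_2$. Let $x$ have dense forward orbit and
$\ab_\sigma(x)>\lambda_2/\lambda_1$. For all $D$ and $\epsilon>0$ there is $C$
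such that, for every polynomial $P$ of degree at most $D$ which is not
identically zero on $Y$,
$$P(\sigma^n(x))=0\quad\Longrightarrow\quad
n\le(1+\epsilon)\frac{\log(1+h(P))}{\log\lambda_1}+C.$$
\end{cor}

The next corollary concerns Bell's question.

\begin{cor}\label{prod}
Let $(X,f,x)$ be as in Theorem \ref{main}, with $S$ a point. Let $g$ be a
rational self-map of a quasi-projective variety $B$ over $\Kb$, and let $y\in
B(\Kb)$ have a well-defined orbit with $\ab_g(y)<\lambda_1(f)$. For every closed
$V\subseteq X\times B$ there is a closed $V'\subseteq B$ such that
$$\{n\mid (f^n(x),g^n(y))\in V\}\qquad\text{and}\qquad\{n\mid g^n(y)\in V'\}$$
differ by a finite set. Hence the dynamical Mordell-Lang conjecture for $(g,y)$
implies the conjecture for $(f\times g,(x,y))$.
\end{cor}

For instance, take $\sigma$ and $x$ as in Corollary \ref{time}, and any
endomorphism $\tau$ of $\mathbb A^2$ over $\Qb$ with
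$\lambda_1(\tau)<\lambda_1(\sigma)$. By \cite{XieA2} and the inequality
$\ab_\tau(y)\le\lambda_1(\tau)$ of \cite{KS}, Bell's question has a positive
answer for $\sigma\times\tau$, for every point $(x,y)$ over $\Qb$ and every
subvariety.

We also obtain a Skolem-Mahler-Lech theorem in several variables. For
$I\subseteq\{1,\dots,r\}$, let $e_I\in\NN^r$ be the indicator vector of $I$. Call
a subset of $\NN^r$ \emph{special} if it has the form $a+\NN e_{I_1}+\dots+\NN
e_{I_s}$, where $a\in\NN^r$, $s\ge0$, and the $I_j$ are disjoint and nonempty.

\begin{cor}\label{powers}
Let $(X,f,x)$ be as in Theorem \ref{main}, with $S$ a point. For every $r\ge1$
and every closed $V\subseteq X^r$, the set
$\{(n_1,\dots,n_r)\mid(x_{n_1},\dots,x_{n_r})\in V\}$ is a finite union of
special sets.
\end{cor}

Without assumptions on the degrees, the bound still holds most of the time. By a
\emph{covering family} we mean a scheme point of the Hilbert scheme of $X$ whose
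geometric fibre is an integral subvariety $W$, with $0<\dim W<d$, that lies in no
proper closed subset defined over $\Kb$. The map $f$ acts on covering families by
taking images.

\begin{thm}\label{dens}
Assume that the orbit of $x$ is Zariski dense and that no covering family is
periodic under $f$. Let $R(D,c)$ be the set of $n$ such that $P(x_n)=0$ for some
form $P$, not identically zero on $X$, with $\deg P\le D$ and $h(P)\le c\,h_n$.
For each $D$, the upper density of $R(D,c)$ tends to $0$ as $c\to0$.
\end{thm}

The closest earlier result is due to Xie and Yang \cite{XY}. They prove the
analogue of Corollary \ref{prod} for surjective endomorphisms of projective
varieties when the faster factor is a curve. On a curve a moving target is a
finite set, so it suffices to compare heights. In higher dimension a hypersurface
of small height carries points of arbitrarily large height, and a further
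argument is needed. Song, Xie and Yang \cite{SXY} give related height arguments.
Matsuzawa \cite{Mgcd} compares arithmetic degrees with higher dynamical degrees
to bound the proximity of a generic orbit to a fixed subvariety. The class of
maps with $\lambda_1^2>\lambda_2$ was studied by Dang and Favre \cite{DF}. For a
fixed target, the conclusion of Theorem \ref{dens} is the weak dynamical
Mordell-Lang theorem \cite{BGTw,BHS}, which we use.

Our results do not settle Bell's question for general endomorphisms. Theorem
\ref{main} takes the case of fixed targets as its input. This input is available
for dense orbits of \'etale maps and of endomorphisms of $\mathbb A^2$ in
characteristic $0$.

The proof of Theorem \ref{main} has two steps. In an ultrapower of $\Kb$, a
sequence of moving targets becomes one hypersurface, defined over the field of
elements of small height (\S3). We enlarge the field of constants by as many of
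its coefficients as we can while keeping the orbit point generic. The other
coefficients then become algebraic functions on $X$ whose values have small
height (\S5). The key step, in \S4, shows that such a function is algebraic over
the slow functions. Its fibres can be added to a polarisation at no cost in
height, and Siu's inequality then bounds the degrees of its pullbacks.

\section{Degrees and heights}
We first construct $\pi$. Assume that $\lambda_1>1$. The slow functions form a
field, because $\deg(u+v)$ and $\deg(uv)$ are at most $\deg u+\deg v$, and
$\deg(1/u)=\deg u$. This field is stable under $f^*$. It is algebraically closed
in $\Kb(X)$, since the poles of a root of a monic polynomial are bounded by the
sum of the poles of the coefficients. It is not all of $\Kb(X)$, since
$\deg_1(f^m)\le\sum_i\deg(u_i\circ f^m)$ for affine coordinates $u_i$.

The slow field is therefore $\Kb(S)$ for a dominant map $\pi:X\dashrightarrow S$
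with $\dim S<d$ and geometrically irreducible generic fibre, and $f$ induces a
dominant self-map of $S$. We fix a dense open set $X_0\subseteq X$ on which $\pi$
is a morphism whose nonempty fibres are irreducible of dimension $d-\dim S$.
Fibres of $\pi$ are taken in $X_0$.

If $\dim S>0$, the first dynamical degree of the map on $S$ lies in
$[1,\lambda_1)$. By the product formula for dynamical degrees \cite{Dang}, in the
form \cite[Theorem 2.1]{GY}, it is one of the ratios $\lambda_i/\lambda_{i-1}$.
These ratios do not increase with $i$. So $S$ is a point when
$\lambda_1>\lambda_2$.

We shall need to enlarge the field of constants.

\begin{lem}\label{base}
Let $E\supseteq\Kb$ be algebraically closed. If $u\in E(X)$ is slow, then $u$ is
algebraic over $E(S)$.
\end{lem}
{\bf Proof.} Regard $u$ as a rational function on $U\times T$. Here $U$ is the
smooth locus of the normalisation of $X$, and $T$ is a smooth variety with
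$\Kb(T)\subseteq E$. Shrink $T$ so that $u$ is regular at the generic point of
$U\times\{t\}$ for every $t\in T(\Kb)$, with restriction $u_t$. As $f$ is
dominant, $u\circ f^m$ is regular there as well, with restriction $u_t\circ f^m$.

Fix $m$ and $t$, and let $\Pi$ be the divisor of poles of $u\circ f^m$ on
$U\times T$. Let $C$ be the intersection of $d-1$ general members of a very ample
system $|\ell H|$ on the normalisation. It is a complete curve contained in $U$.
The degree of $\mathcal O(\Pi)$ is constant on the fibres of $C\times T\to T$. On
the generic fibre it equals $\ell^{d-1}\deg(u\circ f^m)$, and over $t$ it is at
least $\ell^{d-1}\deg(u_t\circ f^m)$. Hence every $u_t$ is slow, that is,
$u_t\in\Kb(S)$.

Let $y,y'$ be independent generic points of the geometric generic fibre of $\pi$.
The functions $u(y,\cdot)$ and $u(y',\cdot)$ agree on the Zariski dense set
$T(\Kb)$, so they are equal. Thus $u$ is constant on the geometric generic fibre
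of $X\times T\dashrightarrow S\times T$, and so it is algebraic over $\Kb(S\times
T)$. \qed

We use two bigness criteria. Both hold in every characteristic.

\begin{thm}\label{siu} (Siu; see \cite[Theorem 2.2.15]{Laz})
Let $A$ and $Q$ be nef divisors on a projective variety of dimension $d$. If $t>0$
is rational and $t\,Q^d>d\,(A\cdot Q^{d-1})$, then $tQ-A$ is big.
\end{thm}

\begin{thm}\label{xie} (Xie \cite{Xrec})
Let $0<\mu<\lambda_1$. For all large $m$, the class
$(f^{2m})^*H+\lambda_2^mH-\mu^m(f^m)^*H$ is big on a birational model of $X$ on
which $f^m$ and $f^{2m}$ are morphisms.
\end{thm}

The domain of $f$ is covered by finitely many open sets on which $f$ is given by
forms. So there is $C_1\ge1$ with
\begin{equation}\label{up}
h_{n+1}\le C_1h_n\qquad\text{for all }n.
\end{equation}
For a dense orbit, $h_n\to\infty$ by Northcott's theorem. The next lemma follows
the argument of Matsuzawa \cite{Mar}.

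\begin{lem}\label{growth}
Under the hypotheses of Theorem \ref{main}, for each $\rho$ with
$1<\rho<\lambda_1$ there is $C_\rho$ such that $h_{n-k}\le C_\rho\,\rho^{-k}h_n$
for all $n\ge k\ge0$.
\end{lem}
{\bf Proof.} Choose $\rho_0$ with
$\lambda_2/\lambda_1<\rho_0<\min\{\lambda_1,\ab_f(x)\}$. We may assume that
$\rho\ge\rho_0$. Choose $\mu<\lambda_1$ larger than both $\rho$ and
$\lambda_2/\rho_0$. Take $m$ so large that Theorem \ref{xie} applies and
$\mu^m\ge\rho^m+(\lambda_2/\rho_0)^m$.

Outside a proper closed set, a height attached to a big class is at least a
positive multiple of $h$ minus a constant. The orbit is generic, so
$$h_{n+2m}+\lambda_2^mh_n\ge\mu^mh_{n+m}$$
for all large $n$. For these $n$, the inequality $h_{n+m}\ge\rho_0^mh_n$ implies
$h_{n+2m}\ge\rho^mh_{n+m}$. The former holds for some arbitrarily large $n$,
because $\ab_f(x)>\rho_0$. By induction, $h_{n+m}\ge\rho^mh_n$ for all large $n$
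in one residue class modulo $m$.

Now use (\ref{up}) to compare $h_{n-k}$ with the preceding term of this class,
and $h_n$ with the following term. This gives the lemma when $n-k$ is large. The
finitely many other values of $n-k$ only affect $C_\rho$. \qed

\section{Embedding in an ultrapower}
Let $\omega$ be an ultrafilter on a set $J$, and let $(n_i)_{i\in J}$ be natural
numbers which tend to infinity along $\omega$. The ultrapower
$\Omega=\Kb^J/\omega$ is an algebraically closed field containing $\Kb$. Define
the \emph{size} of a point $z=(z^{(i)})\in\PP^s(\Omega)$ by
$$\|z\|=\lim_{i\to\omega}\frac{h(z^{(i)})}{h_{n_i}}\in[0,\infty].$$
For $a\in\Omega$ put $\|a\|=\|(1:a)\|$. The usual height bounds for sums,
products, inverses and roots show that
$$F=\{a\in\Omega\mid\|a\|=0\}$$
is an algebraically closed field. It contains $\Kb$, since $h_n\to\infty$. The
use of such fields in Diophantine geometry goes back to Robinson and Roquette
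\cite{RR}.

For $k\ge0$, let $\xi_k=(x_{n_i-k})_i\in X(\Omega)$. Then $f(\xi_{k+1})=\xi_k$
and $\|\xi_0\|=1$. Under the hypotheses of Theorem \ref{main}, the point $\xi_0$
is generic over $\Kb$, and (\ref{up}) and Lemma \ref{growth} give
\begin{equation}\label{size}
C_1^{-k}\le\|\xi_k\|\le C_\rho\,\rho^{-k}\qquad(1<\rho<\lambda_1).
\end{equation}

Let $E$ be an algebraically closed field with $\Kb\subseteq E\subseteq F$, and
let $L\subseteq\Omega$ be finitely generated over $E$. A point $z\in\PP^s(L)$
defines a morphism from a normal projective model of $L/E$ to $\PP^s$. We write
$[z]$ for the pullback of $\mathcal O(1)$. Intersection numbers of these nef
classes do not depend on the model. They are multiplied by $[L':L]$ when $L$ is
replaced by a finite extension $L'$. A sum of such classes is again of this form,
by the Segre embedding, and the sizes add.

\begin{lem}\label{mono}
Let $z\in\PP^s(L)$ and $w\in\PP^{s'}(L)$. If $t>0$ is rational and $t[z]-[w]$ is
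big, then $\|w\|\le t\|z\|$.
\end{lem}
{\bf Proof.} After applying Veronese embeddings, we may suppose that $t=1$ and
that $[z]-[w]$ is effective. Multiply the coordinates of $w$ by a suitable
element of $L^*$. They then become sections of the line bundle generated by
$z_0,\dots,z_s$.

The section ring of this bundle is finite over the graded ring generated by
$z_0,\dots,z_s$. So each coordinate $w_l$ satisfies an equation
$$w_l^e+Q_1(z)w_l^{e-1}+\dots+Q_e(z)=0,$$
where $Q_j$ is a form of degree $j$ over $E$. Let $b$ be the tuple of all
coefficients in these finitely many equations. The equations hold for the
components $w^{(i)},z^{(i)},b^{(i)}$ for $\omega$-almost all $i$. At each place
$v$ they give
$$\max_l|w_l^{(i)}|_v\le c_v\,\max_l\{1,|b_l^{(i)}|_v\}\,\max_l|z_l^{(i)}|_v,$$
where $c_v=1$ at non-archimedean places and $c_v$ is bounded otherwise. Summing
over the places, we obtain $h(w^{(i)})\le h(z^{(i)})+h(1:b^{(i)})+O(1)$. The
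entries of $b$ lie in $F$, and the lemma follows. \qed

\section{Algebraic functions of small height}
In this section we assume the hypotheses of Theorem \ref{main} and keep the
notation of \S3.

\begin{prop}\label{key}
Let $E$ be an algebraically closed field with $\Kb\subseteq E\subseteq F$, and
suppose that $\xi_0$ is generic over $E$. If $a\in F$ is algebraic over
$E(\xi_0)$, then $a$ is algebraic over $E(\pi(\xi_0))$.
\end{prop}
{\bf Proof.} Put $L_k=E(\xi_k)$. Each $\xi_k$ is generic over $E$. Hence
$L_k\cong E(X)$, and the inclusion $L_k\subseteq L_{k+1}$ corresponds to $f^*$.
The degree $[L_k(a):L_k]$ does not increase with $k$. Fix $j$ such that it has a
constant value $e$ for $k\ge j$. The minimal polynomial of $a$ over $L_j$ is then
also its minimal polynomial over every $L_k$ with $k\ge j$.

Let $k=j+m$. On a model of $L_k(a)$, consider the nef classes
$$H_j=[\xi_j],\qquad H_k=[\xi_k],\qquad A=[(1:a)].$$
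We have $A^2=0$, since $A$ is pulled back from $\PP^1$.

For a positive integer $t$, the class $Q=H_k+tA$ satisfies $Q^d>0$. It is
represented by a point of size $\|\xi_k\|+t\|a\|=\|\xi_k\|$. Theorem \ref{siu}
and Lemma \ref{mono} give
$$\|\xi_j\|\;Q^d\le d\,(H_j\cdot Q^{d-1})\,\|\xi_k\|.$$
Both intersection numbers are linear in $t$:
\begin{align*}
Q^d&=H_k^d+dt\,(A\cdot H_k^{d-1}),\\
H_j\cdot Q^{d-1}&=H_j\cdot H_k^{d-1}+(d-1)t\,(A\cdot H_j\cdot H_k^{d-2}).
\end{align*}
Dividing by $dt$ and letting $t\to\infty$, we obtain
\begin{equation}\label{one}
\|\xi_j\|\,(A\cdot H_k^{d-1})\le(d-1)\,(A\cdot H_j\cdot H_k^{d-2})\,\|\xi_k\|.
\end{equation}

We first bound the right side from above. The class $H_j$ is big on a model of
$L_j(a)$. So there is an integer $C_2$, independent of $k$, such that $C_2H_j-A$
is $\mathbb Q$-effective. Pull this class back to a model of $L_k(a)$ and
intersect it with nef classes. This gives
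\begin{equation}\label{two}
A\cdot H_j\cdot H_k^{d-2}\le C_2\,(H_j^2\cdot H_k^{d-2})=C_2\,e\,\deg_2(f^m).
\end{equation}

Next we bound the left side from below. Let $b\in L_j$ be a nonzero coefficient
of the minimal polynomial of $a$. Write $b=u(\xi_j)$ with $u\in E(X)$, so that
$b=(u\circ f^m)(\xi_k)$. Let $X_k$ be the normalisation of $X_E$, viewed as a
model of $L_k$. Let $\nu:X_k'\to X_k$ be its normalisation in $L_k(a)$, which is
a finite morphism.

Up to sign, $b$ is an elementary symmetric function of the roots of the minimal
polynomial of $a$ over $L_k$. Let $\Gamma$ be a prime divisor of $X_k$, and
extend its valuation to an algebraic closure of $L_k$. The pole order of $b$ is
at most the sum of the pole orders of these roots, counted with multiplicity.
That sum equals
$$\sum_{\nu(\Gamma')=\Gamma}[E(\Gamma'):E(\Gamma)]\,
\max\{0,-{\rm ord}_{\Gamma'}(a)\}.$$
Thus the divisor of poles of $b$ is bounded by the push-forward of the divisor of
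poles of $a$. By the projection formula,
\begin{equation}\label{three}
\deg(u\circ f^m)\le A\cdot H_k^{d-1}.
\end{equation}

Combining (\ref{size})--(\ref{three}), we find for each $\rho\in(1,\lambda_1)$ a
constant $C$, independent of $m$, such that
$$\deg(u\circ f^m)\le C\rho^{-m}\deg_2(f^m).$$
Hence $\limsup_m\deg(u\circ f^m)^{1/m}\le\lambda_2/\lambda_1<\lambda_1$, and $u$
is slow. By Lemma \ref{base}, $b$ is algebraic over $E(\pi(\xi_j))$.

This holds for every coefficient $b$, so $a$ is algebraic over $E(\pi(\xi_j))$.
That field is a finite extension of $E(\pi(\xi_0))$, since $f$ induces a dominant
self-map of $S$. \qed

\section{Proofs of the main results}
We now remove the assumption that $a$ is algebraic.

\begin{prop}\label{ultra}
Assume the hypotheses of Theorem \ref{main}. A form $P$ over $F$ which vanishes
at $\xi_0$ vanishes on the fibre of $\pi$ through $\xi_0$. In particular, if $S$
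is a point then $\xi_0$ is generic over $F$.
\end{prop}
{\bf Proof.} Among the coefficients of $P$, choose a maximal subset which is
algebraically independent over $\Kb(\xi_0)$. Let $E\subseteq F$ be the algebraic
closure of the field generated by this subset over $\Kb$. Counting transcendence
degrees shows that $\xi_0$ remains generic over $E$. By maximality, every
coefficient of $P$ is algebraic over $E(\xi_0)$.

By Proposition \ref{key}, all the coefficients lie in the algebraic closure $E'$
of $E(\pi(\xi_0))$. The fibre of $\pi$ through $\xi_0$ is irreducible, is defined
over $E'$, and has dimension $d-\dim S$. This is also the transcendence degree of
$E'(\xi_0)$ over $E'$. So $\xi_0$ is a generic point of the fibre over $E'$, and
$P$ vanishes on the fibre. \qed

\noindent{\bf Proof of Theorem \ref{main}.}
We have $x_n\in X_0$ for large $n$. Suppose that the theorem fails for some $D$.
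Then there are $n_i\to\infty$, forms $P_i$ of one degree, and points $x_i'\in
X_0$ such that
$$h(P_i)=o(h_{n_i}),\qquad P_i(x_{n_i})=0,\qquad
\pi(x_i')=\pi(x_{n_i}),\qquad P_i(x_i')\ne0.$$
Scale each $P_i$ so that one of its coefficients is $1$, and choose a
non-principal ultrafilter on the indices $i$. The $P_i$ define a form over $F$.
It vanishes at $\xi_0$, but not at the point $(x_i')_i$ of the same fibre. This
contradicts Proposition \ref{ultra}. \qed

Taking $k=n$ in Lemma \ref{growth}, we see that
\begin{equation}\label{low}
h_n\ge C_\rho^{-1}\rho^n\qquad(1<\rho<\lambda_1).
\end{equation}

\noindent{\bf Proof of Corollary \ref{time}.}
The orbit is generic by Theorem \ref{bell}. Apply Theorem \ref{main} to the
closure of $Y$ in $\PP^N$ and the homogenisation of $P$. If $P(\sigma^n(x))=0$
and $n\ge n_0$, then $h(P)>c\,h_n$. Now use (\ref{low}) with
$\rho=\lambda_1^{1/(1+\epsilon)}$. \qed

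\noindent{\bf Proof of Corollary \ref{prod}.}
Embed $B$ in a projective space, and let $V$ be cut out by bihomogeneous forms
$P_1,\dots,P_l$. Put $y_n=g^n(y)$. Each form $P_j(\cdot,y_n)$ is either zero or
of height $O(1+h(y_n))$, which is $o(h_n)$ by (\ref{low}). By Theorem \ref{main},
for large $n$ we have $(x_n,y_n)\in V$ if and only if $X\times\{y_n\}\subseteq
V$. So we may take the closed set $V'=\{b\in B\mid X\times\{b\}\subseteq V\}$.
\qed

\noindent{\bf Proof of Corollary \ref{powers}.}
Let $R\subseteq\NN^r$ be the set in question, and suppose that it is not a finite
union of special sets. Then there is an ultrafilter $\omega$ on $R$ which
contains no special subset of $R$.

Along $\omega$, each coordinate is either constant or tends to infinity. Each
difference of two coordinates is either constant or tends to $\pm\infty$. Group
together the unbounded coordinates whose differences are constant. We obtain a
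special set
$$\Lambda=\{a+m_1e_{I_1}+\dots+m_se_{I_s}\mid m_1,\dots,m_s\in\NN\}$$
with $\Lambda\cap R\in\omega$, such that $m_1$ and all the differences
$m_{j+1}-m_j$ tend to infinity along $\omega$.

By Lemma \ref{growth}, $h_{m_l}/h_{m_j}\to0$ along $\omega$ whenever $l<j$. Apply
Proposition \ref{ultra} with the times $m_j$, for $j=1,\dots,s$. It shows that
the point of $X(\Omega)$ defined by $x_{m_j}$ is generic over the field generated
by the earlier ones. Therefore $(x_{m_1},\dots,x_{m_s})$ defines a generic point
of $X^s$.

Let $\Phi:X^s\dashrightarrow X^r$ be the map whose $i$-th component is
$f^{a_i}(z_j)$ if $i\in I_j$, and is the constant $x_{a_i}$ if $i$ lies in no
$I_j$. It sends our generic point into $V$, so it sends its whole domain into
$V$. Every tuple of orbit points lies in this domain. Hence $\Lambda\subseteq R$,
contrary to the choice of $\omega$. \qed

The last proof applies Poincar\'e recurrence to the equations of small height
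satisfied by the orbit. Ergodic arguments of this type were used for fixed
targets by Gignac \cite{Gi} and Petsche \cite{Pe}.

\medskip
\noindent{\bf Proof of Theorem \ref{dens}.}
Suppose that $R(D,c)$ has upper density greater than $\delta>0$ for every $c>0$.
Choose $N_j\to\infty$ such that $R(D,1/j)$ has at least $\delta N_j$ elements in
$[1,N_j]$. On the compact space $\beta\NN$ of ultrafilters, let $\mathfrak m$ be
a weak cluster point of the uniform measures on $[1,N_j]$. It is supported on
non-principal ultrafilters and is invariant under the shift $\theta$. The closed
set $\Sigma=\bigcap_{c>0}\overline{R(D,c)}$ has measure at least $\delta$.

For a non-principal $\omega$, apply \S3 with $J=\NN$ and $n_i=i$. This gives a
field $F_\omega$ and a point $\xi_0$, which we denote by $\xi_\omega$. Let
$W_\omega$ be the smallest subvariety defined over $F_\omega$ which contains
$\xi_\omega$. Let $\tau(\omega)$ be the corresponding scheme point of the Hilbert
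scheme. Since $\Kb$ is countable, $\tau$ takes countably many values.

The map $\tau$ is Borel. Indeed, let $T$ be a quasi-projective locally closed
subset of the Hilbert scheme which parametrises integral subvarieties $Z_t$ of
one dimension. The condition that $\xi_\omega\in Z_t$ for some $t\in T(F_\omega)$
is equivalent to
$$\lim_{n\to\omega}\ \inf\{h(t)/h_n\mid t\in T(\Kb),\ x_n\in Z_t\}=0,$$
so it is closed. Among the subvarieties $Z_t$ containing $\xi_\omega$ in this
way, $W_\omega$ is the unique one of least dimension. Thus countably many closed
conditions determine $\tau(\omega)$.

Two facts hold for $\mathfrak m$-almost every $\omega$. First, $\xi_\omega$ is
generic over $\Kb$. This is because a dense orbit visits each of the countably
many proper closed subsets with density zero \cite{BGTw,BHS}.

Second, $\lim_{n\to\omega}h_{n+1}/h_n>0$. To see this, put
$r_n=\log(h_{n+1}/h_n)$. Then $r_n\le\log C_1$ and $r_1+\dots+r_M\ge-\log h_1$
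for every $M$. So for $t>0$ the set $\{n\mid r_n\le-t\}$ has upper density at
most $(\log C_1)/t$, and the claim follows on letting $t\to\infty$.

For such $\omega$, shifting sequences identifies $F_{\theta\omega}$ with
$F_\omega$, and $\xi_{\theta\omega}$ with $f(\xi_\omega)$. Hence
$\tau(\theta\omega)$ is the image of $\tau(\omega)$ under $f$. We have $\dim
W_\omega>0$ since $\|\xi_\omega\|=1$, and $\dim W_\omega<d$ if $\omega\in\Sigma$.
So $\tau(\omega)$ is a covering family for almost every $\omega\in\Sigma$. Some
covering family is therefore the value of $\tau$ on a set of positive measure. By
Poincar\'e recurrence it is periodic under $f$, which is a contradiction. \qed

\section{Examples}
Our first example consists of non-linear automorphisms, in every dimension, for
which the main theorem applies to all dense orbits.

\begin{exam}
Let $d\ge2$, and let $(u_n)$ be a sequence of algebraic numbers with
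$$u_{n+d}=u_{n+d-1}^2+u_n.$$
Suppose that the points $x_n=(u_n,\dots,u_{n+d-1})$ are Zariski dense in
$\mathbb A^d$. Then Theorem \ref{main} applies with $S$ a point, and so do
Corollaries \ref{prod} and \ref{powers}.
\end{exam}
{\bf Proof.} The points $x_n$ form an orbit of the automorphism
$\sigma(y_1,\dots,y_d)=(y_2,\dots,y_d,y_1+y_d^2)$. This orbit is generic by
Theorem \ref{bell}.

The map $g=\sigma^{d-1}$ has degree $2^{d-1}$, and its indeterminacy locus at
infinity is $\{y_d=0\}$. Its inverse has degree $2$, with indeterminacy locus at
infinity $\{y_1=\dots=y_{d-1}=0\}$. These loci are disjoint, so $g$ is regular in
the sense of Sibony. Consequently $\lambda_i(g)=2^{d-i}$ for $1\le i\le d$
\cite{Si}. Hence $\lambda_1(\sigma)>\lambda_2(\sigma)$, and the remaining
hypotheses are automatic. \qed

The second example shows that the assumptions on the degrees cannot simply be
dropped from Theorem \ref{main}.

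\begin{exam}\label{ex2}
Let $\sigma(y_1,y_2,y_3)=(y_2,y_3,(y_1y_2)^{-1})$ on $\mathbb G_m^3$ over
$\mathbb Q$, and let $x=(1,1,2)$. The orbit of $x$ is generic,
$\ab_\sigma(x)=\lambda_1>1$, and $\lambda_1^2=\lambda_2$. The conclusion of
Theorem \ref{main} fails for $D=1$.
\end{exam}
{\bf Proof.} We have $x_n=(2^{u_n},2^{u_{n+1}},2^{u_{n+2}})$, where $(u_n)$ is a
nonzero integer recurrence with characteristic polynomial $t^3+t+1$. This
polynomial is irreducible. It has a real root of modulus less than $1$, and two
complex roots $\zeta,\bar\zeta$ of modulus greater than $1$. By the formula for
the dynamical degrees of a monomial map \cite{FW}, $\lambda_1=|\zeta|$ and
$\lambda_2=|\zeta|^2$.

The conjugates of $\zeta^m$, for $m\ge1$, do not all have the same modulus, so
$\zeta^m$ has degree $3$. It follows that no nontrivial character is constant on
the orbit along an arithmetic progression. By Laurent's theorem \cite{La} and the
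classical Skolem-Mahler-Lech theorem, the orbit is generic. It also follows that
$\zeta/\bar\zeta$ is not a root of unity.

Now $u_n={\rm Re}(\gamma\zeta^n)+o(1)$ for some $\gamma\ne0$. Hence
$h_n\asymp|\zeta|^n$ and $\liminf|u_n|/h_n=0$. Along a subsequence, $x_n$
therefore lies on the hyperplane $y_1=2^{u_n}$, whose height is $o(h_n)$.

Suppose that infinitely many of these hyperplanes contained the fibre of $\pi$
through $x_n$. Then $y_1$ would be constant on the general fibre, and hence slow.
But $\deg(y_1\circ\sigma^m)\asymp|\zeta|^m$. \qed

\section{Concluding remarks}
The constants $c$ and $n_0$ in Theorem \ref{main} come from a compactness
argument, and they depend on the last visits of the orbit to certain fixed
subvarieties. We do not claim that they can be computed.

In Example \ref{ex2} the failure is slight. By Baker's theorem, $|u_n|\ge
n^{-C}h_n$ for some $C$ and all large $n$. This suggests the following question.

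\begin{quest}
Let $\sigma$ be an automorphism of an affine variety $Y$ over $\Qb$, with no
periodic covering family. Let $x$ have dense orbit and $\ab_\sigma(x)>1$. Fix $D$
and $\epsilon>0$. Is it true that, for all large $n$, every polynomial of degree
at most $D$ and height at most $h_n^{1-\epsilon}$ which vanishes at $\sigma^n(x)$
vanishes on $Y$?
\end{quest}

Theorem \ref{main} gives a positive answer when $\lambda_1^2>\lambda_2$ and
$\ab_\sigma(x)>\lambda_2/\lambda_1$. Theorem \ref{dens} shows that in all cases
the exceptional $n$ have density zero. A complete answer would be a non-linear
analogue of a lower bound for linear forms in logarithms.

\end{document}
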